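\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\Sp}{\mathrm{Sp}}

\title[Chevalley's restriction theorem for sums of squares]{The analogue of Chevalley's restriction theorem for sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A symmetric polynomial in the eigenvalues of a matrix, or an even symmetric polynomial in its singular values, is a polynomial in the entries. We ask whether sums of squares remain sums of squares under this passage, and answer the question for all ten classical families of matrices. For example, the answer is always yes for Hermitian and for rectangular matrices over $\R$ and $\C$, while for quaternionic Hermitian $n\times n$ matrices it is yes if and only if $n\le5$. For a compact Lie algebra and its Weyl group, it is yes if and only if every simple ideal is of type $A$. We deduce the analogue of Hilbert's 1888 theorem for each of the ten families in rank at least three.
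\end{abstract}

\maketitle

\section{Introduction}

A real polynomial is \textit{psd} if it is nowhere negative, and \textit{sos} if it is a sum of squares of real polynomials. Hilbert \cite{Hil} found the pairs $(n,2d)$ for which all psd forms of degree $2d$ in $n$ variables are sos. Apart from $n\le2$ and $d=1$, there is only $(3,4)$. The list is unchanged for symmetric forms, by Choi and Lam \cite{CL} and Goel, Kuhlmann and Reznick \cite{GKR1}. For even symmetric forms, Goel, Kuhlmann and Reznick \cite{GKR2} showed that it grows by exactly the quartics and the ternary octics of Harris \cite{Har}. Debus and Riener \cite{DR} have taken up the question for other reflection groups.

Symmetric and even symmetric polynomials are also the invariants of matrices. Consider the ten classical families in the chart below, each with its natural action of orthogonal, unitary or compact symplectic groups. The \textit{spectrum} $x=(x_1,\dots,x_n)$ of a matrix $X$ is the list of its eigenvalues in families 1--3 and of its singular values in families 4--10. For rectangular matrices we assume $m\ge n$. The singular values of a skew-symmetric $N\times N$ matrix come in $n=\lfloor N/2\rfloor$ equal pairs, with a further zero if $N$ is odd, and we list one from each pair.

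Let $f\in\R[x]$ be symmetric in families 1--3, and even symmetric in families 4--10. Since $f$ is a polynomial in power sums,
\[
\widehat f(X):=f(x)
\]
is a polynomial in the real coordinates of $X$, and every invariant polynomial arises in this way. Likewise, let $\fg$ be a compact Lie algebra with Cartan subalgebra $\ft$ and Weyl group $W$. By Chevalley's restriction theorem, each $f\in\R[\ft]^W$ has a unique invariant extension $\widehat f\in\R[\fg]$.

In both settings $\widehat f$ is psd exactly when $f$ is. If $\widehat f$ is sos then so is $f$, which is its restriction to a subspace. We say that \textit{sums of squares lift} if the converse holds for every $f$. The question of this paper is:
\[
\mathcal Q:\ \text{In which spaces do sums of squares lift?}
\]

The literature contains answers for particular polynomials. The discriminant of a real symmetric or Hermitian matrix is sos in the entries. This goes back to E.~Kummer and Borchardt; see Domokos \cite{Dom1,Dom2} for the history and for subdiscriminants, and Gorodski \cite{Gor} and Ra\"{\i}s \cite{Rai} for symmetric spaces. M.~Kummer \cite[Corollary 6.3]{Kum} proved the same for Newton's inequalities among the eigenvalues of a real symmetric matrix. Ge and Tang \cite{GT} decided which of the psd forms attached to isoparametric hypersurfaces are sos, and their work yields negative answers in rank two.

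\medskip
\noindent\textbf{Main Theorem.} (i) In the ten classical families, sums of squares lift in exactly the following cases.

\begin{center}
\begin{tabular}{|r|l|l|}
\hline
 & matrices & sums of squares lift\\ \hline
1 & real symmetric $n\times n$ & always\\
2 & complex Hermitian $n\times n$ & always\\
3 & quaternionic Hermitian $n\times n$ & iff $n\le5$\\ \hline
4 & real $m\times n$ & always\\
5 & complex $m\times n$ & always\\
6 & quaternionic $m\times n$ & iff $n=1$\\
7 & complex symmetric $n\times n$ & always\\
8 & real skew-symmetric $N\times N$ & iff $N\le4$ or $N=6$\\
9 & complex skew-symmetric $N\times N$ & iff $N\le4$ or $N=6$\\
10 & quaternionic skew-Hermitian $n\times n$ & iff $n=1$\\ \hline
\end{tabular}
\end{center}

\noindent(ii) In a compact Lie algebra, sums of squares lift if and only if every simple ideal is isomorphic to some $\su(n)$.

\noindent In every negative case there is a homogeneous counterexample.
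\medskip

Thus, for Hermitian and rectangular matrices over $\R$ and $\C$, every inequality with an sos proof in the spectrum has one in the entries. In all ten families we also obtain the analogue of Hilbert's theorem for $n\ge3$ (Theorem \ref{hilbert}). We do not treat the exceptional symmetric spaces other than the Lie algebras.

The proofs draw on the restriction theory of covariants. Broer \cite{Bro} extended Chevalley's theorem to the ``small'' representations, and Oda \cite{Oda} extended this to symmetric spaces. The positive answer in type $A$ can be deduced from Broer's theorem and Kostant's description of zero weight spaces \cite{Kos}; we give an explicit formula instead. Lemma \ref{extension} is a form of Oda's theorem. The negative answers rest on four basic examples. Those for $\so(5)$ and $\fg_2$ belong to the class studied in \cite{GT}, and we reprove them because our method gives them in a few lines. To our knowledge, the examples for $\so(8)$ and for quaternionic $6\times6$ matrices are new.

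The paper is organized as follows. Section \ref{sec:red} reduces the negative cases to the four basic ones. Sections \ref{sec:RC} and \ref{sec:H} establish the positive cases. Section \ref{sec:neg} settles the basic cases by means of the Casimir operator, completes the proof of the Main Theorem, and derives the analogue of Hilbert's theorem. Section \ref{sec:gloss} collects the examples.

Throughout, $y_i=x_i^2$, $M_r=x_1^r+\dots+x_n^r$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. An invariant sos polynomial $f$ \textit{lifts} if $\widehat f$ is sos.

\section{Reduction to basic cases}\label{sec:red}

We shall use the following familiar fact several times.

\begin{lem}\label{lowest}
If $P(t,X)=t^kP_0(X)+O(t^{k+1})$ is an sos polynomial, then $P_0$ is sos.
\end{lem}

\begin{proof}
We may assume $P_0\ne0$. Write $P=\sum h_i^2$, and let $t^a$ be the largest power of $t$ dividing every $h_i$. The coefficient of $t^{2a}$ in $P$ is a non-zero sos, and all lower coefficients vanish. Hence it is $P_0$.
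\end{proof}

\begin{lem}\label{step}
In each of the families 3, 8, 9 and 10, a polynomial in $n$ variables that does not lift gives one in $n+1$ variables, where in families 8 and 9 the size $N$ becomes $N+2$. If the first polynomial is a form, so is the second.
\end{lem}

\begin{proof}
Let $f$ be the given polynomial, choose $k$ with $2k>\deg f$, and put
\[
F(x_1,\dots,x_{n+1})=\sum_{i=1}^{n+1}x_i^{2k}f(x_1,\dots,x_{i-1},x_{i+1},\dots,x_{n+1}).
\]
Then $F$ is invariant and sos. Let $B$ be the block $(1)$ in family 3, the block $J$ in families 8 and 9, and the block $(\mathbf i)$ in family 10. The matrix $X\oplus t^{-1}B$ has spectrum $(x,t^{-1})$ for $t>0$, so
\[
t^{2k}\widehat F(X\oplus t^{-1}B)=\widehat f(X)+O(t).
\]
If $\widehat F$ were sos, the left side would be an sos polynomial in $(t,X)$ after multiplication by an even power of $t$. Lemma \ref{lowest} would then make $\widehat f$ sos.
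\end{proof}

\begin{lem}\label{levi}
Let $\fg$ be a compact simple Lie algebra, and let $\fs$ be the simple subalgebra given by a proper connected subdiagram of its Dynkin diagram. Let $f$ be an sos form on $\ft\cap\fs$ that is invariant under all automorphisms of the root system of $\fs$ and does not lift to $\fs$. Then some $W$-invariant sos form on $\ft$ does not lift to $\fg$.
\end{lem}

\begin{proof}
Let $\deg f=2b$, and let $\pi:\ft\to\ft\cap\fs$ be the orthogonal projection. Choose $H_0\in\ft$ such that the roots vanishing at $H_0$ are exactly those of $\fs$. Then $H_0\ne0$ and $\pi(H_0)=0$. Choose a form $q$ with $q(H_0)=1$ that vanishes to order greater than $b$ at each point of $WH_0\setminus\{\pm H_0\}$; a product of powers of linear forms will do. The form
\[
F(H)=\sum_{w\in W}q(wH)^2f(\pi(wH))
\]
is $W$-invariant and sos.

If $wH_0=\pm H_0$, then $w$ permutes the roots of $\fs$, so it preserves $\ft\cap\fs$ and $f$. Let $c>0$ be the number of such $w$. For $H\in\ft\cap\fs$ we get
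\[
F(H_0+tH)=ct^{2b}f(H)+O(t^{2b+1}).
\]
The connected subgroup with Lie algebra $\fs$ fixes $H_0$ and conjugates any $X\in\fs$ into $\ft\cap\fs$. Therefore $\widehat F(H_0+tX)=ct^{2b}\widehat f(X)+O(t^{2b+1})$, and $\widehat F$ is not sos by Lemma \ref{lowest}.
\end{proof}

\begin{rk}
The same proof shows that no product of $\widehat F$ with a positive definite form is sos.
\end{rk}

\begin{thm}\label{reduction}
\textbf{(Reduction to Basic Cases)} Suppose that there are sos forms which do not lift for $\so(5)$, $\fg_2$, $\so(8)$ and the quaternionic Hermitian $6\times6$ matrices, the first three being invariant under all automorphisms of the root system. Then the negative assertions of the Main Theorem hold.
\end{thm}

\begin{proof}
The forms for $\so(5)\cong\mathfrak{sp}(2)$ and $\so(8)$ are even symmetric, because signed permutations are automorphisms of these root systems. Lemma \ref{step} now gives counterexamples in family 3 for $n\ge6$, in family 8 for odd $N\ge5$ and even $N\ge8$, and in family 10 for $n\ge2$. Family 8 is a subspace of family 9, and family 10 becomes a subspace of family 6 on adding zero rows. These inclusions preserve the spectrum, so the same forms serve in families 9 and 6.

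Every connected Dynkin diagram not of type $A$ has a subdiagram of type $B_2$, $G_2$ or $D_4$. Thus Lemma \ref{levi} covers the remaining simple Lie algebras. A counterexample on a simple ideal gives one on the whole algebra by composition with the projection.
\end{proof}

\section{Lifting sums of squares to real and complex matrices}\label{sec:RC}

The squared norm of a polynomial map into a finite-dimensional Hermitian space is sos. Our task is to construct enough such maps. For a polynomial $g$ in $n$ variables, let $\mathcal S(g)$ be its average over $S_n$. Put
\[
\varepsilon=\frac1{\sqrt{n!}}\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,e_{\sigma(1)}\otimes\dots\otimes e_{\sigma(n)}\in(\C^n)^{\otimes n},
\]
and let $X^{(i)}$ denote the matrix $X$ acting on the $i$-th tensor factor.

\begin{thm}\label{eigen}
Sums of squares lift in families 1 and 2, and in every compact Lie algebra whose simple ideals are of type $A$.
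\end{thm}

\begin{proof}
Let $X$ be Hermitian, with orthonormal eigenvectors $u_1,\dots,u_n$. Replacing the $e_i$ by the $u_i$ multiplies $\varepsilon$ by a scalar of modulus one. The tensors $u_\sigma=u_{\sigma(1)}\otimes\dots\otimes u_{\sigma(n)}$ are orthonormal, and $X^{(i)}u_\sigma=x_{\sigma(i)}u_\sigma$. Hence, for every $g\in\R[x]$,
\begin{equation}\label{eq:eigen}
\bigl\|g\bigl(X^{(1)},\dots,X^{(n)}\bigr)\varepsilon\bigr\|^2=\mathcal S(g^2)(x).
\end{equation}
If $f=\sum g_k^2$ is symmetric, then $f=\sum\mathcal S(g_k^2)$, so $\widehat f$ is sos. Family 1 follows by restriction.

A Lie algebra as in the statement is a direct sum of copies of $\mathfrak u(1)$ and of algebras $\su(n_j)$. After multiplication by $\sqrt{-1}$, its elements are tuples of Hermitian matrices. Use one copy of $\varepsilon$ for each summand and take their tensor product. Formula \eqref{eq:eigen} then holds with the average over $W=\prod S_{n_j}$, and we conclude as before.
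\end{proof}

For $I\subseteq\{1,\dots,n\}$, write $x^I=\prod_{i\in I}x_i$, and similarly $y^I$. Every polynomial has the shape $\sum_Ix^Ig_I(y)$, and the average of its square over the sign changes is $\sum_Iy^Ig_I(y)^2$. Consequently, every even symmetric sos is a sum of polynomials
\begin{equation}\label{eq:blocks}
\mathcal S\bigl(y^Ig(y)^2\bigr).
\end{equation}

\begin{thm}\label{singular}
Sums of squares lift in families 4, 5 and 7, and in all of the families 4--10 when $n=1$.
\end{thm}

\begin{proof}
Let $X$ be a complex $m\times n$ matrix and $Y=X^*X$. Form the tensors $u_\sigma$ from orthonormal eigenvectors of $Y$. Their images under $\prod_{i\in I}X^{(i)}$ are pairwise orthogonal, with squared norms $\prod_{i\in I}y_{\sigma(i)}$. Therefore
\[
\Bigl\|\Bigl(\prod_{i\in I}X^{(i)}\Bigr)g\bigl(Y^{(1)},\dots,Y^{(n)}\bigr)\varepsilon\Bigr\|^2=\mathcal S\bigl(y^Ig(y)^2\bigr).
\]
This settles family 5, and families 4 and 7 follow by restriction. When $n=1$, the polynomials \eqref{eq:blocks} lift because $y_1$ is a positive multiple of $\|X\|^2$.
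\end{proof}

\begin{thm}\label{skew6}
Sums of squares lift in families 8 and 9 for $N=4$ and $N=6$.
\end{thm}

\begin{proof}
By restriction and Lemma \ref{step}, it is enough to treat complex skew-symmetric $6\times6$ matrices $X$.

In \eqref{eq:blocks} we may take $I$ to be $\emptyset$, $\{1\}$, $\{2,3\}$ or $\{1,2,3\}$. The last case follows from the first, since $y_1y_2y_3=|\operatorname{Pf}X|^2$. Write
\[
g=a(y_1)+(y_2-y_3)\,b(y_1),
\]
where the coefficients of $a$ and $b$ are symmetric polynomials in $y$. The cross term of $g^2$ disappears on averaging. It remains to lift $\mathcal S(y^Ia(y_1)^2)$ and $\mathcal S(y^I(y_2-y_3)^2b(y_1)^2)$ for the first three sets $I$.

Put $Y=XX^*$ and $X'=-\overline{\operatorname{Pf}(X)X^{-1}}$. The entries of $X'$ are quadratic forms in the real coordinates of $X$. When $X$ is replaced by $uXu^T$ with $u$ unitary, $Y$ becomes $uYu^*$ and $X'$ becomes $\overline{\det u}\,uX'u^T$. Define the $36\times36$ matrices
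\[
D=Y\otimes1-1\otimes Y,\qquad B=b(M_2-Y\otimes1-1\otimes Y).
\]
We claim that the following identities hold for the Frobenius norm, where $\{i,j,k\}=\{1,2,3\}$ and each sum is over $i$:
\begin{align*}
\|a(Y)\|^2&=2\textstyle\sum a(y_i)^2,\\
\|a(Y)X\|^2&=2\textstyle\sum y_i\,a(y_i)^2,\\
\|a(Y)X'\|^2&=2\textstyle\sum y_jy_k\,a(y_i)^2,\\
\|BD\|^2&=8\textstyle\sum(y_j-y_k)^2b(y_i)^2,\\
\|B(X\otimes X'-X'\otimes X)\|^2&=8\textstyle\sum y_i(y_j-y_k)^2b(y_i)^2,\\
\|BD(X\otimes X)\|^2&=8\textstyle\sum y_jy_k(y_j-y_k)^2b(y_i)^2.
\end{align*}
The left sides are invariant, so we may assume $X=x_1J\oplus x_2J\oplus x_3J$. Then $X'=x_2x_3J\oplus x_1x_3J\oplus x_1x_2J$, and the identities can be read off block by block. In the fifth, for instance, the block of $X\otimes X'-X'\otimes X$ indexed by $(j,k)$ is $x_i(y_j-y_k)J\otimes J$ for $j\ne k$, and is zero for equal indices. These six identities give the required lifts.
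\end{proof}

\section{Lifting sums of squares to quaternionic Hermitian matrices for $n\le5$}\label{sec:H}

In this section and the next, a compact group $K$ acts on a Euclidean space $V$, with a distinguished subspace $A$, in one of two ways.
\begin{enumerate}
\item[(L)] $V$ is a compact simple Lie algebra, $K$ is its adjoint group and $A=\ft$. We set $\nu=2$.
\item[(H)] $V$ is the space of quaternionic Hermitian $n\times n$ matrices, $K=\Sp(n)$, and $A$ consists of the real diagonal matrices. The roots are the $x_i-x_j$, and we set $\nu=4$.
\end{enumerate}
Let $M$ be the pointwise stabilizer of $A$. It is a maximal torus in case (L) and $\Sp(1)^n$ in case (H). The Weyl group $W$ acts on the $M$-fixed subspace $U^M$ of any $K$-module $U$. We regard a root $\al$ both as a linear form on $A$ and as a vector in $A$, and we write $s_\al$ for its reflection.

For an invariant inner product, the Lie algebra of $K$ has an orthonormal basis made of a basis of the Lie algebra of $M$ and of elements $Z_{\al,j}$, with $\al>0$ and $1\le j\le\nu$, such that
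\begin{equation}\label{eq:roots}
Z_{\al,j}H=\al(H)Y_{\al,j}\quad(H\in A),\qquad Z_{\al,j}Y_{\al,j}=-\al.
\end{equation}
Here the $Y_{\al,j}$ form an orthonormal basis of $A^\perp$. In case (L) this is the root space decomposition. In case (H), use the inner product $\operatorname{Re}\operatorname{tr}(XY^*)$, and for $\al=x_k-x_l$ take the elements $(qE_{kl}-\bar qE_{lk})/\sqrt2$ with $q=1,\mathbf i,\mathbf j,\mathbf k$.

Put $C_\al=-\sum_jZ_{\al,j}^2$. By \eqref{eq:roots}, in the module $V$ we have
\begin{equation}\label{eq:Calpha}
C_\al\al=\nu|\al|^2\al.
\end{equation}
Following \cite{Oda}, call a $W$-stable subspace $L\subseteq U^M$ \textit{single-petaled} if
\begin{equation}\label{eq:single}
C_\al v=\tfrac12\nu|\al|^2(v-s_\al v)\qquad\text{for all }\al>0\text{ and }v\in L.
\end{equation}

\begin{lem}\label{extension}
Let $U$ be a finite-dimensional unitary $K$-module, and let $L\subseteq U^M$ be single-petaled. Every $W$-equivariant polynomial map $\varphi:A\to L$ extends to a $K$-equivariant polynomial map $F:V\to U$.
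\end{lem}

\begin{proof}
On the regular elements of $V$, the formula $F(kH)=k\varphi(H)$ defines a smooth equivariant map. It satisfies $\|F(X)\|\le c(1+\|X\|)^{\deg\varphi}$ for some constant $c$. We show by induction on $\deg\varphi$, starting from $\varphi=0$, that $F$ is polynomial.

Let $H\in A$ be regular, and write $Z=Z_{\al,j}$ and $Y=Y_{\al,j}$. Differentiating $F(e^{tZ}H)=e^{tZ}\varphi(H)$ twice gives
\[
\al(H)^2\,\partial_Y^2F(H)-\al(H)\,\partial_\al\varphi(H)=Z^2\varphi(H).
\]
Together with \eqref{eq:single}, this computes the Laplacian of $F$:
\[
\Delta F(H)=\Delta\varphi(H)+\nu\sum_{\al>0}\left(\frac{\partial_\al\varphi(H)}{\al(H)}-\frac{|\al|^2}2\cdot\frac{\varphi(H)-\varphi(s_\al H)}{\al(H)^2}\right).
\]
The right side is Dunkl's Laplacian of $\varphi$. Each bracket is a polynomial, as one sees by separating the parts of $\varphi$ that are even and odd in $\al(H)$. So the right side is a $W$-equivariant polynomial map $A\to L$ of smaller degree.

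By induction, $\Delta F$ agrees with a polynomial map on the regular set. Choose a polynomial map $Q$ with $\Delta Q=\Delta F$ there. The singular set is a real algebraic set of codimension $\nu+1\ge3$. Off this set $F-Q$ is harmonic, and near it $F-Q$ is locally bounded, so the singularities are removable. Thus $F-Q$ extends to a harmonic map of polynomial growth on $V$, and such a map is polynomial.
\end{proof}

We also need skew Howe duality for symplectic groups \cite[\S3.8]{How}, in the following form. The exterior algebra $U_n=\bigwedge(\C^{2n}\otimes\C^2)$ carries commuting actions of $\Sp(n)$ and of a second group $G'\cong\Sp(2)$. The action of $G'$ is diagonal with respect to $U_n=U_1\otimes\dots\otimes U_1$. As a module for $\Sp(n)\times G'$, the space $U_n$ is the multiplicity-free sum of the irreducible modules with highest weights $(\mu,\mu^\dagger)$. Here $\mu$ runs over the diagrams in a rectangle with $n$ rows and two columns, and $\mu^\dagger$ is the transpose of the complement of $\mu$.

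\begin{thm}\label{quat5}
Sums of squares lift in family 3 for $n\le5$.
\end{thm}

\begin{proof}
The $\Sp(1)$-fixed part of $U_1$ is the $G'$-module of highest weight $(1,1)$. This is the standard module $\C^5$ of $G'\cong\mathrm{Spin}(5)$. It lies in the even part of $U_1$, and $U_n^M=(\C^5)^{\otimes n}$. Let $e_1,\dots,e_5$ be orthonormal for the invariant bilinear form on $\C^5$. Since $n\le5$, we can put
\[
L=\operatorname{span}\{e_{\sigma(1)}\otimes\dots\otimes e_{\sigma(n)}:\sigma\in S_n\}.
\]

Fix $\al=x_i-x_j$, and apply the duality for $U_2$ to the subgroup $\Sp(2)\subseteq K$ acting on the factors $i$ and $j$. In these two factors every tensor in $L$ is traceless, so it is the sum of a symmetric traceless part and an antisymmetric part.

The symmetric traceless part has $G'$-type $(2,2)$ in these factors. Hence it is fixed by $\Sp(2)$, and on it $C_\al=0$ and $s_\al=1$. The antisymmetric part has $G'$-type $(2)$, hence $\Sp(2)$-type $(1,1)$. That module is the complexified space of traceless Hermitian $2\times2$ matrices, whose $M$-fixed line is spanned by $\al$. By \eqref{eq:Calpha}, on this part $C_\al=\nu|\al|^2$ and $s_\al=-1$.

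It follows that $s_\al$ acts on $L$ by exchanging the two factors, and that \eqref{eq:single} holds. So $L$ is a single-petaled copy of the regular representation of $W=S_n$. Give $U_n$ a $K$-invariant Hermitian product. Isomorphic unitary representations are unitarily isomorphic, so some $v\in L$ has an orthonormal $W$-orbit. For $g\in\R[x]$, apply Lemma \ref{extension} to
\[
\varphi(H)=\frac1{\sqrt{n!}}\sum_{w\in W}g(w^{-1}H)\,wv.
\]
The extension $F$ satisfies $\|F(X)\|^2=\mathcal S(g^2)(x)$, and we conclude as in Theorem \ref{eigen}.
\end{proof}

\section{Sos forms that do not lift}\label{sec:neg}

We keep the notation of Section \ref{sec:H}. On $M$-fixed vectors the Casimir operator of $K$ equals $\sum_{\al>0}C_\al$. In case (L), its value on the irreducible module of highest weight $\la$ is $\langle\la,\la+2\rho\rangle$, where $2\rho$ is the sum of the positive roots. In case (H), its value on the module of highest weight $\mu$ is
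\begin{equation}\label{eq:casSp}
\sum_i\mu_i(\mu_i+2n+2-2i).
\end{equation}
To check the normalization, take the traceless part of $V$, which has $\mu=(1,1)$. There both \eqref{eq:roots} and \eqref{eq:casSp} give $4n$.

\begin{thm}\label{casimir}
\textbf{(Casimir Obstruction)} Let $E$ be an irreducible $W$-module of forms of degree $b$ on $A$, with character $\chi$. Assume that
\begin{enumerate}
\item[(a)] every form of degree $b$ vanishing at all common real zeros of $E$ lies in $E$;
\item[(b)] no non-zero element of $E$ is divisible by the square of a root.
\end{enumerate}
Let $f\ne0$ be a $W$-invariant sum of squares of elements of $E$. If $f$ lifts, then there is an irreducible complex $K$-module $U$ such that $E$ occurs in $U^M$ and the Casimir value of $U$ is
\[
c(E)=\frac\nu2\sum_{\al>0}|\al|^2\Bigl(1-\frac{\chi(s_\al)}{\dim E}\Bigr).
\]
\end{thm}

\begin{proof}
Let $\mathcal Z\subseteq A$ be the set of common zeros of $E$. Let $\mathcal U$ be the $K$-module of forms of degree $b$ on $V$ that vanish on $K\mathcal Z$. By (a), restriction to $A$ is a map $r:\mathcal U\to E$. If $\widehat f=\sum h_k^2$, then each $h_k$ lies in $\mathcal U$, and so $r\ne0$.

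Let $F:V\to\mathcal U^*$ and $\gamma:A\to E^*$ send a point to the evaluation at that point. These are equivariant polynomial maps, and $F|_A=r^*\circ\gamma$. The values of $\gamma$ span $E^*$. Hence $r^*$ is a non-zero $W$-map $E^*\to(\mathcal U^*)^M$, and it is injective because $E$ is irreducible. We claim that its image is single-petaled.

Fix $\al$, and let $H$ range over the hyperplane $\al(H)=0$. By \eqref{eq:roots} we have $Z_{\al,j}H=0$. Therefore $Z_{\al,j}$ annihilates $F(H)$ and commutes with the differential $dF_H$. With \eqref{eq:Calpha}, this gives
\[
C_\al\,r^*\gamma(H)=0,\qquad C_\al\,r^*\partial_\al\gamma(H)=\nu|\al|^2\,r^*\partial_\al\gamma(H).
\]
The functionals $\gamma(H)$ span the $(+1)$-eigenspace of $s_\al$ in $E^*$. Indeed, an $s_\al$-invariant element of $E$ annihilated by all of them is divisible by $\al^2$, and so is zero by (b). Likewise, an anti-invariant element annihilated by all the $\partial_\al\gamma(H)$ is divisible by $\al^2$, so these functionals span the $(-1)$-eigenspace. This proves the claim.

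On $r^*E^*$ the Casimir operator therefore acts as $\frac\nu2\sum_{\al>0}|\al|^2(1-s_\al)$. This element is central in the group algebra and self-adjoint, so it acts as a scalar. Taking traces shows that the scalar is $c(E)$. Since $E^*\cong E$, some irreducible summand of the $c(E)$-eigenspace in $\mathcal U^*\otimes\C$ has the required property.
\end{proof}

In case (L), the condition $U^M\ne0$ forces the highest weight of $U$ to lie in the root lattice.

\begin{thm}\label{typeB}
For $n\ge2$, the quartic
\[
P_n=\sum_{i<j}(y_i-y_j)^2=nM_4-M_2^2
\]
does not lift to $\so(2n+1)$. The octic
\[
Q=\sum_{\mathrm{cyclic}}(y_1-y_2)^2(y_1+y_2-3y_3)^2
\]
does not lift to $\so(7)$.
\end{thm}

\begin{proof}
The roots are $\pm x_i\pm x_j$ and $\pm x_i$. In each case, let $E$ be spanned by the forms whose squares are displayed. The sign changes act trivially on $E$, and $S_n$ acts by its standard representation of dimension $n-1$.

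For $P_n$, the space $E$ consists of all quadratic forms vanishing at the points $(\pm1,\dots,\pm1)$. This gives (a), and (b) is clear.

For $Q$, the space $E$ consists of the quadratic forms in $y$ vanishing at
\[
y=(1,1,1),\ (2,1,1),\ (1,2,1),\ (1,1,2).
\]
Any three of these vectors are linearly independent. The corresponding set of points $x$ is stable under sign changes, so a quartic vanishing on it can be split by the parities of its exponents. The even part lies in $E$. In a part $x_ix_j\ell(y)$, the linear form $\ell$ vanishes at all four vectors and is zero. This gives (a). An element of $E$ divisible by the square of a root is divisible by some $y_i$ or some $(y_i-y_j)^2$. In either case it can vanish at the four vectors only if it is zero, which gives (b).

The sum of $1-s$ over the transpositions $s$ acts on the standard representation as $n$. Hence $c(E)=4n$. Highest weights in the root lattice are partitions $\la$ with at most $n$ parts, and the Casimir value is $\sum\la_i(\la_i+2n+1-2i)$. If $\la_1\ge2$, this is at least $4n+2$. So the module in Theorem \ref{casimir} would be $\bigwedge^k\C^{2n+1}$ with $1\le k\le n$.

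Let $\omega_1,\dots,\omega_n$ be the area elements of the $n$ planes rotated by the torus, and let $e_0$ span its axis. The zero weight space of $\bigwedge^k\C^{2n+1}$ has a basis of vectors $\bigwedge_{i\in I}\omega_i$ if $k$ is even, and $e_0\wedge\bigwedge_{i\in I}\omega_i$ if $k$ is odd, with $|I|=\lfloor k/2\rfloor$. The $i$-th sign change negates $\omega_i$ and $e_0$. Every basis vector is therefore negated by some sign change, and $E$ does not occur.
\end{proof}

\begin{rk}\label{sp2}
The form $P_2$ is the square of the product of the positive long roots. Under $\so(5)\cong\mathfrak{sp}(2)$ it becomes a multiple of $x_1^2x_2^2$. So $x_1^2x_2^2$ does not lift in family 10.
\end{rk}

\begin{thm}\label{typeG}
Let $\Pi$ be the product of the three positive long roots of $\fg_2$. The sextic $\Pi^2$ does not lift to $\fg_2$.
\end{thm}

\begin{proof}
The space $E=\R\Pi$ satisfies (a) and (b). Reflections in long roots negate $\Pi$, and reflections in short roots fix it. Normalize the squared root lengths to be $2$ and $6$. Then $c(E)=3\cdot6\cdot2=36$. The module with highest weight $(a,b)$ in the basis of fundamental weights has Casimir value
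\[
2a^2+6ab+6b^2+10a+18b.
\]
The smallest values are $0,12,24,28,42$, so $36$ does not occur.
\end{proof}

\begin{thm}\label{typeD}
The octic
\[
R=(y_1-y_2)^2(y_3-y_4)^2+(y_1-y_3)^2(y_2-y_4)^2+(y_1-y_4)^2(y_2-y_3)^2
\]
does not lift to $\so(8)$. It is invariant under all automorphisms of the root system $D_4$.
\end{thm}

\begin{proof}
The three quartics whose squares are displayed span a space $E$ of dimension two. The Weyl group acts irreducibly on it through $W\to S_4\to S_3$, and every reflection has trace zero. All of $E$ vanishes on the set $\mathcal Z$ of points at which three of the $|x_i|$ are equal.

Let $h$ be a quartic vanishing on $\mathcal Z$. As before, we may treat each parity class separately. The monomial $x_1x_2x_3x_4$ does not vanish on $\mathcal Z$. If $h=x_ix_j\ell(y)$, then $\ell$ vanishes at all permutations of $(s,t,t,t)$, so $\ell=0$. If
\[
h=\sum a_iy_i^2+\sum_{i<j}b_{ij}y_iy_j,
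\]
the same points give $a_i=0$ and $\sum_{j\ne i}b_{ij}=0$ for every $i$, where $b_{ji}=b_{ij}$. These are four independent conditions on the six $b_{ij}$. Thus $E$ is the space of all quartics vanishing on $\mathcal Z$, and (a) holds. Elements of $E$ have degree at most one in each $y_i$, which gives (b).

There are twelve positive roots, of squared length $2$, so $c(E)=24$. A highest weight in the root lattice is a vector $\la\in\mathbb Z^4$ with even sum and $\la_1\ge\la_2\ge\la_3\ge|\la_4|$. Its Casimir value is
\[
\textstyle\sum\la_i^2+6\la_1+4\la_2+2\la_3.
\]
This is at least $27$ if $\la_1\ge3$, and at least $28$ if $\la_2\ge2$. The remaining non-zero weights are $(1,1,0,0)$, $(1,1,1,\pm1)$, $(2,0,0,0)$ and $(2,1,1,0)$, with values $12$, $16$, $16$ and $24$.

Only $\la=(2,1,1,0)$ is left. Let $v_\al$ denote a root vector. This module lies in $\bigwedge^2\fg_\C$, with highest weight vector $v_{x_1+x_2}\wedge v_{x_1+x_3}$. The zero weight space of $\bigwedge^2\fg_\C$ is
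\[
\textstyle\bigwedge^2\ft_\C\ \oplus\ \operatorname{span}\{v_\al\wedge v_{-\al}\}.
\]
The even sign changes fix no non-zero vector of the first summand. The element $-1\in W$, which is an even sign change, acts on the second summand as $-1$. Since the even sign changes fix $E$ pointwise, $E$ does not occur, and $R$ does not lift by Theorem \ref{casimir}.

Finally, $\mathcal Z$ is the union of the orthogonal complements of the subsystems of type $A_2$. So every automorphism $\tau$ of the root system preserves $\mathcal Z$, and hence $E$. Then $R\circ\tau$ is a $W$-invariant sum of squares of elements of $E$, so it is a positive multiple of $R$. As $\tau$ has finite order, $R\circ\tau=R$.
\end{proof}

For the last example, write $\delta_I=\prod(x_i-x_j)$, the product being over $i<j$ in $I$. We use a special case of a theorem of Li and Li \cite{LL}. The ideal of polynomials in six variables that vanish whenever three variables are equal is generated by the products $\delta_I\delta_{I^c}$ with $|I|=3$.

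\begin{thm}\label{quat6}
The symmetric form of degree twelve
\[
T(x_1,\dots,x_6)=\sum_{|I|=3}\delta_I^2\,\delta_{I^c}^2
\]
does not lift to the quaternionic Hermitian $6\times6$ matrices.
\end{thm}

\begin{proof}
The sextics $\delta_I\delta_{I^c}$ span the Specht module $E$ of shape $(2,2,2)$. It has dimension $5$, and a transposition has trace $-1$ on it. By Young's rule, it has no non-zero vector fixed by all permutations of three given letters.

Condition (a) follows from the theorem of Li and Li. For (b), note that elements of $E$ have degree at most two in each variable. An element divisible by $(x_1-x_2)^2$ is therefore $(x_1-x_2)^2q(x_3,\dots,x_6)$, with $q$ a quartic. It vanishes when $x_1=x_i=x_j$, so $q$ is divisible by all six differences $x_i-x_j$ with $3\le i<j\le6$. Hence $q=0$.

We have $c(E)=2\cdot15\cdot2\cdot\frac65=72$. Suppose that $U$ is as in Theorem \ref{casimir}, with highest weight $\mu$, a partition with at most six parts. Since $-1\in M$, the size $|\mu|$ is even. By \eqref{eq:casSp}, the Casimir value is the sum of the positive numbers $13+2(j-i)$ over the boxes $(i,j)$ of $\mu$. This sum increases along the dominance order. Among partitions of $8$ with at most six parts it is thus least for $(2,2,1,1,1,1)$, where it is $76$. Any larger diagram contains one of size $8$. It follows that $|\mu|\le6$.

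The module $U$ is contained in $(\C^{12})^{\otimes|\mu|}$. Write $\C^{12}=V_1\oplus\dots\oplus V_6$, where the $i$-th factor of $M=\Sp(1)^6$ acts on $V_i$. A summand $V_{i_1}\otimes\dots\otimes V_{i_{|\mu|}}$ has a non-zero $M$-fixed vector only if every index appears an even number of times. In that case at most three indices appear, and the permutation matrices of three unused indices fix the summand pointwise.

So the $M$-fixed subspace is spanned by vectors, each of which is fixed by all permutations of some three letters. Each such vector has zero projection to the $E$-isotypic component. Hence $E$ does not occur in $U^M$, a contradiction.
\end{proof}

\noindent\textbf{Proof of the Main Theorem.} The positive assertions are Theorems \ref{eigen}, \ref{singular}, \ref{skew6} and \ref{quat5}. The forms $P_2$ and $\Pi^2$, being squares of the product of the positive long roots, are invariant under all automorphisms of their root systems. By Theorems \ref{typeB}, \ref{typeG}, \ref{typeD} and \ref{quat6}, the forms $P_2$, $\Pi^2$, $R$ and $T$ satisfy the hypothesis of Theorem \ref{reduction}. This gives the negative assertions. \hfill$\Box$

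\medskip
We close by returning to Hilbert's question, now for invariant forms in the entries of a matrix.

\begin{thm}\label{hilbert}
Let $n\ge3$ and $d\ge2$. All invariant psd forms of degree $2d$ are sos in exactly the following cases.
\begin{center}
\begin{tabular}{|l|l|}
\hline
families & psd $=$ sos\\ \hline
1, 2, 3 & iff $(n,2d)=(3,4)$\\
4, 5, 7; also 8, 9 with $N$ even & iff $2d=4$ or $(n,2d)=(3,8)$\\
6, 10; also 8, 9 with $N$ odd & never\\ \hline
\end{tabular}
\end{center}
\end{thm}

\begin{proof}
If $f$ is psd and not sos, the same is true of $\widehat f$. By \cite{CL,GKR1,GKR2}, this leaves only $(3,4)$ in the first row, and only the quartics and $(3,8)$ in the other two. In these cases every invariant psd form $f$ in the spectrum is sos.

The Main Theorem now settles the first two rows, except for quartics in families 8 and 9 with even $N\ge8$. The ratio $M_4/M_2^2$ has range $[1/n,1]$, so a psd even symmetric quartic is a non-negative combination of $nM_4-M_2^2$ and $M_2^2-M_4$. For even $N$, the first is a positive multiple of the squared norm of the traceless part of $XX^*$. The second is a positive multiple of $\|X\wedge X\|^2$, where $X$ is viewed as a $2$-form. Thus both lift.

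For the last row it suffices, by restriction, to treat families 8 and 10. Theorem \ref{typeB} covers family 8. In family 10, let $X$ be a $2\times2$ block. At $X\oplus0$, the quartic $\sum_{i<j}y_iy_j$ takes the value $x_1^2x_2^2$. At $tX\oplus(\mathbf i)$, the ternary octic $M_2y_1y_2y_3$ takes the value $t^4x_1^2x_2^2+O(t^6)$. Neither lifts, by Remark \ref{sp2} and Lemma \ref{lowest}.
\end{proof}

\section{A glossary of forms}\label{sec:gloss}

Each form below is sos in the spectrum, while its extension to the stated space is psd and not sos. Recall that $y_i=x_i^2$.
\[
\begin{gathered}
P_n=nM_4-M_2^2,\quad\text{on }\so(2n+1),\ n\ge2\quad(\text{Theorem \ref{typeB}});\\
Q=\sum_{\mathrm{cyclic}}(y_1-y_2)^2(y_1+y_2-3y_3)^2,\quad\text{on }\so(7)\quad(\text{Theorem \ref{typeB}});\\
\Pi^2=\prod_{\al>0\text{ long}}\al^2,\quad\text{on }\fg_2\quad(\text{Theorem \ref{typeG}});\\
R=\sum_{\{ij\mid kl\}}(y_i-y_j)^2(y_k-y_l)^2,\quad\text{on }\so(8)\quad(\text{Theorem \ref{typeD}});\\
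T=\sum_{|I|=3}\delta_I^2\delta_{I^c}^2,\quad\text{on family 3 with }n=6\quad(\text{Theorem \ref{quat6}});\\
\sum_{i<j}y_iy_j,\quad\text{on }\mathfrak{sp}(n),\ n\ge2\quad(\text{Remark \ref{sp2}, Theorem \ref{hilbert}});\\
M_2\,y_1y_2y_3,\quad\text{on }\mathfrak{sp}(3)\quad(\text{Theorem \ref{hilbert}}).
\end{gathered}
\]

\end{document}
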